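\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{The Lyons--White Problem for Arbitrary Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group, and let $M_p(G)$ be the largest factor by which raising the rates of a symmetric continuous-time random walk on $G$ can multiply its $\ell^p$-distance to stationarity at a fixed time. Lyons and White proved that $M_2(G)=M_\infty(G)=1$, and Defant and Ono proved that $M_p(G)=1$ when $p$ is even and $G$ is dihedral. For every $p$, we determine $M_p(G)$ up to polynomial equivalence over all finite groups. If $p<\infty$ is not an even integer, then $M_p(G)=1$ for abelian groups and Hamiltonian $2$-groups, while $M_p(G)$ grows like a power of $|G|$ on all other groups. Thus, monotonicity in the rates holds for only finitely many other groups. If $p\geq 4$ is even, then $M_p(G)$ is polynomially equivalent to the largest character degree of $G$. We also find the optimal exponent in the bound $M_p(G)\leq |G|^{\beta}$. For total variation, it is $1/2$, and it is attained up to logarithms by every group outside the two families above. Finally, on a nonsolvable group, monotonicity holds only for $p=2$ and $p=\infty$.
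\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G$ be a nontrivial finite group with identity $1$. A \dfn{rate collection} is a tuple $\blam=(\lambda_s)_{s\in G}$ of nonnegative reals with $\lambda_s=\lambda_{s^{-1}}$ for all $s$. It is \dfn{generating} if the elements with positive rate generate $G$. The associated random walk begins at $1$ and jumps from $g$ to $gs$ at rate $\lambda_s$. Write $P_t^{\blam}$ for its law at time $t$, and for $1\leq p\leq\infty$, let
\[
d_p^{\blam}(t)=\left\|P_t^{\blam}-\frac1{|G|}\right\|_{\ell^p(G)}.
\]
In particular, $d_1^{\blam}(t)$ is twice the total variation distance to the uniform distribution.

Lyons and White \cite{LW} asked when faster clocks bring such a walk closer to stationarity. Following Defant and Ono \cite{DO}, we call $(G,p)$ \dfn{rate-monotonic} if $d_p^{\blam'}(t)\leq d_p^{\blam}(t)$ whenever $t\geq0$ and $\blam,\blam'$ are generating rate collections with $\blam\leq\blam'$ coordinatewise. The following was known.

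\begin{theorem}[\cite{LW}]\label{thm:LW}
The pair $(G,p)$ is rate-monotonic if $G$ is abelian or $p\in\{2,\infty\}$.
\end{theorem}

\begin{theorem}[\cite{DO}]\label{thm:DO}
If $p$ is an even integer and $G$ is generalized dihedral or generalized dicyclic, then $(G,p)$ is rate-monotonic. For every other real $p\geq1$, there is a dihedral group $G$ for which $(G,p)$ is not rate-monotonic.
\end{theorem}

These results leave two questions. Which groups are rate-monotonic at a given exponent? When monotonicity fails, how badly can it fail? Both concern the \dfn{amplification constant}
\[
M_p(G)=\sup\left\{\frac{d_p^{\blam'}(t)}{d_p^{\blam}(t)}:\ t\geq0,\ \blam\leq\blam'\text{ generating}\right\}\geq1,
\]
which equals $1$ exactly when $(G,p)$ is rate-monotonic.

\subsection{Main Results}
We estimate $M_p(G)$ for every finite group and every exponent. Call $G$ \dfn{exceptional} if it is abelian or a Hamiltonian $2$-group, that is, $Q_8\times(\mathbb Z/2\mathbb Z)^k$ for some $k\geq0$. Our first theorem classifies the rate-monotonic groups at each non-even exponent, up to finitely many groups.

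\begin{maintheorem}\label{thm:A}
Suppose $p\in[1,\infty)$ is not an even integer. If $G$ is exceptional, then $M_p(G)=1$. Otherwise,
\[M_p(G)\geq c\,|G|^c,\]
where $c>0$ depends only on $p$. In particular, there are only finitely many non-exceptional groups $G$ for which $(G,p)$ is rate-monotonic.
\end{maintheorem}

At even exponents, a different invariant takes the place of $|G|$. Let $b(G)$ be the largest degree of an irreducible complex character of $G$.

\begin{maintheorem}\label{thm:B}
For each even integer $p\geq4$, there is $c>0$ such that every finite group $G$ satisfies
\[c\,b(G)^c\leq M_p(G)\leq b(G).\]
Consequently, $M_p$ is bounded on a family of finite groups if and only if these groups have abelian subgroups of uniformly bounded index.
\end{maintheorem}

Next, we determine the worst possible failure. Let
\[
\beta(p)=\begin{cases}1/p-1/2&\text{if }1\leq p\leq2;\\ (p-2)/p^2&\text{if }2\leq p<\infty.\end{cases}
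\]

\begin{maintheorem}\label{thm:C}
We have $M_p(G)\leq|G|^{\beta(p)}$ for all $G$ and all $p\in[1,\infty)$, and the exponent is optimal. More precisely, the following hold.
\begin{enumerate}
\item[(i)] If $1\leq p\leq2$ and $G$ is any non-exceptional group, then $M_p(G)\geq c\,|G|^{\beta(p)}/(\log|G|)^6$, where $c>0$ is absolute.
\item[(ii)] If $2<p<\infty$, then the symmetric groups satisfy $M_p(\mathfrak S_n)\geq c^n(n!)^{\beta(p)}$, where $c>0$ depends only on $p$.
\end{enumerate}
\end{maintheorem}

For total variation, this is a dichotomy. On a given group, either raising the rates never hurts, or it can hurt by a factor $|G|^{1/2-o(1)}$, the most that the Cauchy--Schwarz inequality allows. Our last result is an exact converse to Theorem~\ref{thm:LW} for nonsolvable groups of any size.

\begin{maintheorem}\label{thm:D}
If $G$ is not solvable, then $(G,p)$ is rate-monotonic if and only if $p\in\{2,\infty\}$.
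\end{maintheorem}

\begin{remark}
We do not list the finitely many groups left by Theorem~\ref{thm:A}, and we do not decide when $M_p(G)$ is exactly $1$ for even $p$ and small $b(G)$. The conjecture in \cite{DO} about groups with an abelian subgroup of index $2$ lies in this range, where Theorem~\ref{thm:B} gives $M_p(G)\leq2$. Also, the walks we construct are very close to stationarity when they are compared, so our lower bounds concern distances and not ratios of mixing times.
\end{remark}

\subsection{Relation to Prior Work}
Raising the rates raises the Dirichlet form, and hence every eigenvalue of the Laplacian. This principle underlies the comparison theory of Diaconis and Saloff-Coste \cite{DSC} and the cases $p=2,\infty$ of Theorem~\ref{thm:LW}. Our upper bounds are short consequences of it. Our lower bounds show that little more is true, because the eigenvectors can move.

The closest earlier work is \cite{LW,DO}. Lyons and White exhibited individual failures of monotonicity, and Defant and Ono produced an infinitesimal failure on some dihedral group for each non-even exponent. We use their observation that positive elements of the group algebra can be realized by random walks up to scaling; see Lemma~\ref{lem:realize}. In a different regime, Hermon and Kozma \cite{HK} showed that a small increase in the rates of certain transposition walks can multiply the total variation mixing time by an unbounded factor.

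Defant and Ono also pointed out an analogy with the Hardy--Littlewood majorant problem \cite{HL}. The majorant inequality fails by an unbounded factor at non-even exponents on the circle \cite{Bachelis} and on other infinite compact abelian groups \cite{Fournier}. On the circle, the failure is polynomial in the degree, by work of Green and Ruzsa \cite{GR} and of Mockenhaupt and Schlag \cite{MS}. Proposition~\ref{prop:transfer} turns the analogy into an inequality valid on every non-exceptional group. The failure at even exponents has no commutative counterpart. It comes from tilting a random projection slightly toward the idempotent of a subgroup. The tilt is computed by a form of the standard Schur complement elimination of a high-energy subspace.

Theorem~\ref{thm:B} and the case $p>2$ of Theorem~\ref{thm:A} use the classification of finite simple groups. Theorems~\ref{thm:C} and~\ref{thm:D} do not.

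\subsection{Outline}
Section~\ref{sec:algebra} contains the upper bounds and the basic perturbation estimate. Section~\ref{sec:degree} proves Theorems~\ref{thm:B} and~\ref{thm:C}(ii), Section~\ref{sec:noneven} proves Theorems~\ref{thm:C}(i) and~\ref{thm:A}, and Section~\ref{sec:nonsolvable} proves Theorem~\ref{thm:D}.

\section{Rate Increases in the Group Algebra}\label{sec:algebra}

Throughout, $N=|G|$ and $1/p+1/q=1$. The letters $c$ and $C$ denote positive constants that depend at most on $p$ and may change from line to line. Subscripts on $\E$ indicate uniform averages.

For $x=\sum_g x_gg\in\CC[G]$, put $x^*=\sum_g\overline{x_g}g^{-1}$ and $\tau(x)=x_1$. Then $\tau$ is a trace, and $\langle x,y\rangle=\tau(y^*x)$ is the usual inner product of the coefficients. Let $\|x\|_p$ be the $\ell^p$-norm of the coefficients. The operator norm $\|x\|$, positivity, and the order $\leq$ refer to the regular representation. A \dfn{projection} is a self-adjoint idempotent. We will freely use
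\[
\|x\|_2\leq\|x\|,\qquad \|xyz\|_2\leq\|x\|\,\|y\|_2\,\|z\|,\qquad \|xyz\|_p\leq\|x\|_1\|y\|_p\|z\|_1,
\]
as well as the fact that $\|x\|_\infty=\tau(x)$ for $x\geq0$. The orthogonal projection of $x$ onto the center is $x^\natural=\E_g\,gxg^{-1}$. In an irreducible representation $\rho$, it acts as the scalar $\tr\rho(x)/\dim\rho$.

For a subgroup $K$, let $\pi_K=\E_{g\in K}\,g$, and let $\pi=\pi_G$. Put
\[T_s=s+s^{-1}\qquad\text{and}\qquad\Delta_{\blam}=\sum_s\lambda_s(1-s)=\frac12\sum_s\lambda_s(2-T_s)\geq0.\]
The coefficients of $e^{-t\Delta_{\blam}}$ are the probabilities $P_t^{\blam}(g)$, so $d_p^{\blam}(t)=\|(1-\pi)e^{-t\Delta_{\blam}}\|_p$.

\begin{lemma}\label{lem:exceptional}
The group $G$ is exceptional if and only if every $T_s$ is central. In this case, $M_p(G)=1$ for all $p$.
\end{lemma}

\begin{proof}
In an exceptional group, each conjugate of $s$ is $s$ or $s^{-1}$, so $T_s$ is central. Conversely, if every $T_s$ is central, then every subgroup is normal. By Dedekind's theorem, $G$ is abelian or equals $Q_8\times(\mathbb Z/2\mathbb Z)^k\times O$ with $O$ abelian of odd order. In the latter case, the conjugate $(-i,0,a)$ of $(i,0,a)$ must be its inverse for every $a\in O$, so $O$ is trivial.

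If all $T_s$ are central, then $e^{-t\Delta_{\blam'}}=e^{-t\Delta_{\blam'-\blam}}e^{-t\Delta_{\blam}}$. The first factor on the right has $\ell^1$-norm $1$, so $M_p(G)=1$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $M_p(G)\leq N^{\beta(p)}$ for $1\leq p<\infty$. If $p$ is an even integer, then $M_p(G)\leq b(G)$.
\end{proposition}

\begin{proof}
Let $\blam\leq\blam'$, $x=(1-\pi)e^{-t\Delta_{\blam}}$, and $y=(1-\pi)e^{-t\Delta_{\blam'}}$. By Theorem~\ref{thm:LW} and H\"older's inequality, $\|y\|_p$ is at most $N^{1/p-1/2}\|x\|_2$ if $p\leq2$, and at most $\|x\|_2^{2/p}\|x\|_\infty^{1-2/p}$ if $p\geq2$. In either case, this is at most $N^{\beta(p)}\|x\|_p$.

Since $\Delta_{\blam}\leq\Delta_{\blam'}$, monotonicity of eigenvalues gives $\tr\rho(y)\leq\tr\rho(x)$ for each irreducible $\rho$. A positive matrix is bounded by its trace, so
\[0\leq y\leq b(G)\,y^\natural\leq b(G)\,x^\natural.\]
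If $0\leq u\leq v$ in $\R[G]$ and $p$ is an even integer, then the Schur product theorem shows that $\sum_g(v_g^p-u_g^p)g$ is positive. Applying the trivial representation yields $\|u\|_p\leq\|v\|_p$. Hence, $\|y\|_p\leq b(G)\|x^\natural\|_p\leq b(G)\|x\|_p$.
\end{proof}

All of our lower bounds start from the next lemma, which adapts \cite[Lemma~3.2]{DO}.

\begin{lemma}\label{lem:realize}
Let $H\in\R[G]$ be self-adjoint, let $z\in\R[G]$ be central and positive, and let $\bmu$ be any rate collection. Then
\[\|z(1-\pi)e^{-H-\Delta_{\bmu}}\|_p\leq M_p(G)\,\|z(1-\pi)e^{-H}\|_p.\]
\end{lemma}

\begin{proof}
By continuity, we may assume $z$ is invertible. Replacing $H$ with $(1-\pi)(H-\log z)$, we may then assume $z=1$ and $H\pi=0$. Choose $R$ so large that $\lambda_g=R/N-H_g>0$ for all $g$. Then $\Delta_{\blam}=H+R(1-\pi)$, because both sides have coefficient sum $0$ and agree away from the identity. The two norms in the statement are therefore $e^Rd_p^{\blam+\bmu}(1)$ and $e^Rd_p^{\blam}(1)$.
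\end{proof}

If $H$ vanishes on one subspace and is large on its orthogonal complement, then $e^{-H}$ barely depends on the large part of $H$. After a rate is raised, however, the large part determines the direction in which the subspace tilts. The following proposition makes this precise.

\begin{proposition}\label{prop:tilt}
Let $P\in\R[G]$ be a projection, and let $Q=1-P$, $s\in G$, and $0<\alpha\leq1$. Suppose $W\in\R[G]$ satisfies $\epsilon Q\leq W\leq Q$ for some $\epsilon>0$. Let $W^{-1}$ be its inverse in $Q\R[G]Q$, and define
\[F(W)=(1-\pi)\exp\left(-\alpha^{-2}W^{-1}-\alpha(2-T_s)\right).\]
Then $0\leq F(W)\leq1$ and
\begin{equation}\label{eq:tilt}
\|QF(W)P-\alpha^3WT_sP\|\leq21\alpha^4.
\end{equation}
Moreover, there is an element $E$ with $0\leq E\leq e^{-1/\alpha^2}W$ such that
\begin{equation}\label{eq:cost}
\|zF(W)\|_p\leq2M_p(G)\,\|z(P+E)\|_p
\end{equation}
for every central positive $z\in\R[G]$.
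\end{proposition}

\begin{proof}
Let $H=\alpha^{-2}W^{-1}$, $L=2-T_s$, and $J=H+\alpha L$. Then $0\leq L\leq4$ and $J\geq0$. Hence, $0\leq F(W)\leq 1$, and $\|J^je^{-J}\|\leq1$ for $j=1,2$. We have the identity
\[Q=\alpha^2WJ-\alpha^3WL.\]
Multiplying it on the right by $Je^{-J}$ shows that $\|QJe^{-J}\|\leq5\alpha^2$. Multiplying it instead by $e^{-J}P$ and using $W=WQ$ gives
\[Qe^{-J}P=\alpha^2W(QJe^{-J})P-\alpha^3WLe^{-J}P.\]
Duhamel's formula gives $\|e^{-J}-e^{-H}\|\leq4\alpha$, and $e^{-H}P=P$. Since $WLP=-WT_sP$, it follows that $\|Qe^{-J}P-\alpha^3WT_sP\|\leq5\alpha^4+16\alpha^4$. The element $\pi e^{-J}$ is a scalar multiple of $\pi$, and $Q\pi P=0$, so \eqref{eq:tilt} holds.

Now $e^{-H}=P+E$, where $E=Qe^{-H}$. The bound on $E$ follows from the inequality $e^{-a/w}\leq e^{-a}w$ for $a\geq1$ and $0<w\leq1$. Finally, $\alpha L$ has the form $\Delta_{\bmu}$, and $\|1-\pi\|_1\leq2$, so Lemma~\ref{lem:realize} yields \eqref{eq:cost}.
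\end{proof}

To exploit \eqref{eq:tilt}, we need $QT_sP$ to be large. A random $s$ accomplishes this.

\begin{lemma}\label{lem:average}
If $P\in\R[G]$ is a projection and $x\in\R[G]$ is positive, then
\[\E_s\|(1-P)T_sP\|_2^2=2\|P-P^\natural\|_2^2\qquad\text{and}\qquad\E_s\,\tau(xT_sxT_s)\geq\tau(x)^2.\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the central element $\E_g\,g^2$. The substitution $s=gh^{-1}$ shows that $\E_s\,shs=\kappa h^{-1}$ for $h\in G$. Hence,
\[\E_s\,T_sxT_s=2x^\natural+2\kappa x.\]
Take $x=P$ and pair with $1-P$. The result is $2\tau((1-P)P^\natural)=2\|P\|_2^2-2\|P^\natural\|_2^2$, which proves the first claim.

In an irreducible representation $\rho$, the element $\kappa$ acts as $\nu/\dim\rho$, where $\nu\in\{1,0,-1\}$ is the Frobenius--Schur indicator. If $\nu=-1$, then $\rho(x)$ commutes with a quaternionic structure. Its eigenvalues then have even multiplicity, so $\rho(x)\leq\frac12\tr\rho(x)$. Thus, $2\kappa x\geq-x^\natural$ in every case, and $\E_s\tau(xT_sxT_s)\geq\tau(xx^\natural)=\|x^\natural\|_2^2\geq\tau(x)^2$.
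\end{proof}

\section{Amplification from Large Character Degrees}\label{sec:degree}

Throughout this section, $2<p<\infty$. We first show that any projection can be conjugated so that its noncentral part is spread evenly over $G$.

\begin{lemma}\label{lem:flat}
For every projection $y\in\R[G]$, there is $u\in\R[G]$ with $u^*u=1$ and
\[\|u^*yu-y^\natural\|_p\leq CN^{1/p-1/2}\|y\|_2.\]
\end{lemma}

\begin{proof}
As a $*$-algebra, $\R[G]\cong\bigoplus_i\mathrm{Mat}_{n_i}(\mathbb D_i)$ with $\mathbb D_i\in\{\R,\CC,\mathbb H\}$. Writing $x^{(i)}$ for the components of $x$, we have $\tau(x)=\sum_i(m_i/N)\operatorname{Re}\tr x^{(i)}$, where $m_i=n_i\dim_\R\mathbb D_i\leq4n_i$. Choose the components of $u$ independently from Haar measure on $\mathrm{SO}(n_i)$, $\mathrm{SU}(n_i)$, or $\mathrm{Sp}(n_i)$, as appropriate. Then $\E\,u^*yu=y^\natural$.

Fix $g\in G$. The coefficient $(u^*yu)_g=\tau(g^{-1}u^*yu)$ is a sum of independent terms. The $i$-th is a function of $u^{(i)}$ that is Lipschitz in the Hilbert--Schmidt metric with constant $L_i=2(m_i/N)\|y^{(i)}\|_{\mathrm{HS}}$. By concentration of measure on the classical groups \cite[Chapter~5]{Meckes}, it deviates from its mean by more than $t$ with probability at most $2\exp(-cn_it^2/L_i^2)$. Therefore, $(u^*yu-y^\natural)_g$ is subgaussian with variance proxy
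\[C\sum_iL_i^2/n_i\leq C\|y\|_2^2/N.\]
It follows that $\E\|u^*yu-y^\natural\|_p^p\leq CN(\|y\|_2^2/N)^{p/2}$.
\end{proof}

\begin{proposition}\label{prop:induced}
Let $\psi$ be a linear character of a subgroup $K$ of index $m$, and let $\theta$ be the induced character of $G$. Put
\[\Gamma=\min\left\{m^{1/2-1/p},\ \frac{m^{1-1/p}}{(\E_g|\theta(g)|^p)^{1/p}}\right\}.\]
Then $M_p(G)\geq c\,\Gamma/\log^3(2+\Gamma)$.
\end{proposition}

\begin{proof}
Since $M_p(G)\geq1$, we may assume $\Gamma$ is large in terms of $p$. Let $k=|K|$ and $\pi_\psi=\E_{g\in K}\overline{\psi(g)}g$. Let $y=\pi_\psi$ if $\psi$ is real, and let $y=\pi_\psi+\pi_{\bar\psi}$ otherwise. Then $y\in\R[G]$ is a projection with $1/k\leq\|y\|_2^2\leq2/k$ and $\|y\|_q\leq2k^{-1/p}$. The coefficients of $\pi_\psi^\natural$ are $\overline{\theta(g)}/N$, so $\|y^\natural\|_p\leq2k^{-1/q}/\Gamma$. Also, $N^{1/p-1/2}\|y\|_2\leq2k^{-1/q}/\Gamma$. Lemma~\ref{lem:flat} now provides a projection $P=u^*yu$ with
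\begin{equation}\label{eq:flatP}
\|P\|_p\leq Ck^{-1/q}/\Gamma.
\end{equation}

Let $\delta=\Gamma^{-1/2}$, so that $\|P\|_p\|y\|_q\leq C\delta^2\|y\|_2^2$. Write $a\approx a'$ to mean $\|a-a'\|_2\leq C\delta\|y\|_2$. This relation is preserved under multiplication by elements of bounded operator norm. Since $P^\natural=y^\natural$, we have
\[\|yP\|_2^2=\langle P,y\rangle,\qquad\|yT_sP\|_2^2=\langle P,T_syT_s\rangle,\qquad\|P^\natural\|_2^2=\langle P,y^\natural\rangle.\]
H\"older's inequality thus gives $yP\approx0$, $yT_sP\approx0$ for every $s$, and $P^\natural\approx0$. Let $Q=1-P$. By Lemma~\ref{lem:average}, we can choose $s$ so that $\xi=QT_sP$ satisfies $\|\xi\|_2\geq\|P\|_2=\|y\|_2$.

We choose $W$ so as to steer $\xi$ toward $y$. The element $w=yu=uP$ satisfies $w^*w=P$ and $yw=w$. Define
\[\zeta=Qw+\xi\qquad\text{and}\qquad W=\frac1{10}\left(\zeta\zeta^*+\frac Qk\right).\]
Since $\zeta=Q\zeta P$ and $\|\zeta\|\leq3$, we have $Q/(10k)\leq W\leq Q$ and $\tau(W)\leq2/k$. The estimates above give $y\xi\approx0$ and $yQw\approx w$. Hence, $y\zeta\approx w$ and $\zeta^*\xi=w^*y\xi+\xi^*\xi\approx\xi^*\xi$. It follows that
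\[yWT_sP=yW\xi\approx\tfrac1{10}\,w\xi^*\xi.\]
Moreover, $\|w\xi^*\xi\|_2=\|\xi^*\xi\|_2\geq\langle\xi^*\xi,P\rangle/\|P\|_2\geq\|y\|_2$.

Apply Proposition~\ref{prop:tilt} with $\alpha=(\log\Gamma)^{-1/2}$, and write $F=F(W)$. Since $yPFP\approx0$, the estimate \eqref{eq:tilt} gives
\[\|yFP\|_2\geq\left(\frac{\alpha^3}{10}-21\alpha^4-C\delta\right)\|y\|_2\geq\frac{\alpha^3}{20}\|y\|_2.\]
Because $F\geq F^2$, we have $\langle F,y\rangle\geq\|yF\|_2^2\geq c\alpha^6/k$. By H\"older's inequality,
\begin{equation}\label{eq:bigF}
\|F\|_p\geq c\alpha^6k^{-1/q}.
\end{equation}
On the other hand, the element $E$ in \eqref{eq:cost} satisfies $0\leq E\leq W/\Gamma$. Thus, $\|E\|_\infty=\tau(E)\leq2/(k\Gamma)$ and $\|E\|_2^2\leq\|E\|\tau(E)\leq2/(k\Gamma^2)$, whence $\|E\|_p\leq2k^{-1/q}/\Gamma$. Now \eqref{eq:cost} and \eqref{eq:flatP} give $\|F\|_p\leq CM_p(G)k^{-1/q}/\Gamma$. Comparison with \eqref{eq:bigF} completes the proof.
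\end{proof}

We will twice use the following estimate. If $Y\leq\mathfrak S_n$ is a Young subgroup whose blocks have size at most $2n/k$, then $|Y|\leq(2n/k)^n$, so
\begin{equation}\label{eq:young}
[\mathfrak S_n:Y]\geq\left(\frac k{2e}\right)^n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Let $k=\lceil n^{2/p}\rceil$, let $K$ be a Young subgroup with $k$ blocks whose sizes differ by at most $1$, and let $\psi$ be trivial. By \eqref{eq:young}, $m\geq c^nn^{2n/p}$. The cosets of $K$ correspond to certain $k$-colorings of $\{1,\dots,n\}$, so $\theta(g)\leq k^{\mathrm{cyc}(g)}$, where $\mathrm{cyc}(g)$ is the number of cycles of $g$. Hence,
\[\E_g\,\theta(g)^p\leq\frac1{n!}\prod_{j=0}^{n-1}(k^p+j)\leq C^nn^n.\]
Both terms defining $\Gamma$ are therefore at least $c^nn^{n(1/p-2/p^2)}\geq c^n(n!)^{\beta(p)}$, and Proposition~\ref{prop:induced} applies.
\end{proof}

For a general group, we need an induced character with few constituents. Let $\sigma(G)$ be the maximum, over all pairs $(K,\psi)$ as in Proposition~\ref{prop:induced}, of
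\[\frac{m}{\E_g|\theta(g)|^2}=\frac{\|\pi_\psi\|_2^2}{\|\pi_\psi^\natural\|_2^2}.\]
The left side shows that $\sigma$ cannot increase on passing to a quotient. The right side shows the same for subgroups, since averaging over more conjugates decreases the $\ell^2$-norm. Note that $\sigma(G)$ is at least the degree of every irreducible monomial character of $G$.

\begin{lemma}\label{lem:sigma}
There is an absolute constant $C$ such that $b(G)\leq\sigma(G)^C$ for every finite group $G$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, $b(G)\leq[G:S]\,b(S)$ for every subgroup $S$. Let $\eta(G)$ be the product of the orders of the nonabelian composition factors of $G$. It suffices to prove the following three claims.

\smallskip\noindent\emph{Claim 1: If $S$ is solvable, then $b(S)\leq\sigma(S)^4$.}
Let $S_0$ be the Fitting subgroup and $\Phi$ the Frattini subgroup of $S$. Nilpotent groups are monomial, so $b(S_0)\leq\sigma(S)$. By Gasch\"utz's theorem \cite[Theorem~1.12]{MW}, $S/\Phi=V\rtimes X$, where $V=S_0/\Phi$ is abelian and $X\cong S/S_0$ acts faithfully and completely reducibly on $V$. The same is then true of the action on the character group $\widehat V$.

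Seress \cite{Seress} proved that a solvable primitive permutation group has a base of size at most $4$. In particular, for a solvable irreducible group acting on a finite vector space, there are three vectors whose common stabilizer is trivial. Summing such vectors over the irreducible summands of $\widehat V$ gives three characters with trivial common stabilizer in $X$. One of them, say $\psi$, has an orbit of size at least $|X|^{1/3}$. Extend $\psi$ to its inertia group $V\rtimes X_\psi$ by making it trivial on $X_\psi$. By Clifford theory, the induced character of $V\rtimes X$ is irreducible. Hence, $[S:S_0]\leq\sigma(S)^3$, and the claim follows.

\smallskip\noindent\emph{Claim 2: $G$ has a solvable subgroup of index at most $\eta(G)$.}
Let $L$ be a minimal normal subgroup. By induction, $G/L$ has a solvable subgroup $S_1/L$ of index at most $\eta(G/L)$. If $L$ is abelian, take $S_1$. Otherwise, take a minimal subgroup $S$ with $SL=S_1$. Then $S\cap L$ lies in the Frattini subgroup of $S$, so $S$ is solvable, and $[G:S]\leq|L|\,\eta(G/L)=\eta(G)$.

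\smallskip\noindent\emph{Claim 3: $\sigma(G)\geq\eta(G)^{c_0}$ for an absolute $c_0>0$.}
For $K\leq G$, let
\[\omega(G,K)=\E_g\frac{|K\cap K^g|}{|K|}=\frac{|K\backslash G/K|}{[G:K]}.\]
Taking $\psi$ trivial shows that $\sigma(G)\geq1/\omega(G,K)$. Call a subgroup \dfn{stable} if it is self-normalizing and every automorphism of the ambient group carries it to a conjugate. Normalizers of Sylow subgroups are stable.

We first show that each nonabelian simple group $X$ has a stable subgroup $B$ with $\omega(X,B)\leq|X|^{-c_0}$. The normalizer of a nontrivial Sylow subgroup has $\omega<1$, so we may ignore finitely many $X$. Two families remain.

If $X$ is of Lie type, let $B$ be a Borel subgroup, which is the normalizer of a Sylow subgroup $U$ in the defining characteristic. By the Bruhat decomposition, $[X:B]\geq|U|$, and the number of double cosets is the order of the Weyl group. The order formulas \cite{Carter} show that, with finitely many exceptions, this order is at most $|U|^{1/2}$ and $|U|\geq|X|^{1/3}$. Hence, $\omega(X,B)\leq|X|^{-1/6}$.

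If $X$ is alternating of large degree $n$, let $B=X\cap Y$, where $Y$ is a Young subgroup with $k=\lfloor n^{1/4}\rfloor$ blocks of distinct sizes between $3$ and $2n/k$. The blocks are the orbits of $B$, so $B$ is self-normalizing. It is stable because $\operatorname{Aut}(X)=\mathfrak S_n=XY$. Double cosets of $Y$ are determined by $k\times k$ tables of intersection sizes, so $B$ has at most $2(n+1)^{k^2}$ double cosets. By \eqref{eq:young}, again $\omega(X,B)\leq|X|^{-1/6}$.

We now construct $K\leq G$ with $\omega(G,K)\leq\eta(G)^{-c_0}$ by induction. Let $L$ be a minimal normal subgroup, and choose a suitable $K_1/L\leq G/L$. If $L$ is abelian, take $K=K_1$. Otherwise, $L$ is a direct power of a nonabelian simple group. The corresponding power of the subgroup found above is a stable subgroup $B\leq L$ with $\omega(L,B)\leq|L|^{-c_0}$. Let $K$ be the normalizer of $B$ in $K_1$. Stability and the Frattini argument give $K\cap L=B$ and $KL=K_1$. Therefore,
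\[\frac{|K\cap K^g|}{|K|}\leq\frac{|B\cap B^g|}{|B|}\cdot\frac{|K_1\cap K_1^g|}{|K_1|}.\]
As $g$ ranges over a coset of $L$, the second factor is constant, and $B^g$ is uniformly distributed among the $L$-conjugates of $B$. Thus, $\omega(G,K)\leq\omega(L,B)\,\omega(G/L,K_1/L)\leq\eta(G)^{-c_0}$.
\end{proof}

We also need a known result. Gluck \cite{Gluck} proved that every finite group has an abelian subgroup of index at most $b(G)^C$, with $C$ absolute (see also \cite{CHMN}). By the Chermak--Delgado theorem \cite[Theorem~1.41]{Isaacs}, a group with an abelian subgroup of index $n$ has a normal abelian subgroup of index at most $n^2$. Hence,
\begin{equation}\label{eq:gluck}
G\text{ has a normal abelian subgroup of index at most }b(G)^C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The upper bound is in Proposition~\ref{prop:upper}. Choose $(K,\psi)$ attaining $\sigma=\sigma(G)$. Then $m\geq\sigma$ and $\E|\theta|^p\leq m^{p-2}\,\E|\theta|^2=m^{p-1}/\sigma$, so $\Gamma\geq\sigma^{\min\{1/2-1/p,\,1/p\}}$. Proposition~\ref{prop:induced} and Lemma~\ref{lem:sigma} give
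\begin{equation}\label{eq:degree}
M_p(G)\geq c\,b(G)^c\qquad\text{for every real }p>2.
\end{equation}
The final assertion follows from \eqref{eq:gluck} and the bound $b(G)\leq[G:A]$ for abelian subgroups $A$.
\end{proof}

\section{Amplification Away from Even Integers}\label{sec:noneven}

In this section, $G$ is non-exceptional and $\ell=\log N$. We begin with a projection that is concentrated, yet far from central.

\begin{lemma}\label{lem:thin}
There are a projection $P\in\R[G]$ and an element $s\in G$ such that $\|P\|_1\leq C\ell$ and $\|(1-P)T_sP\|_2^2\geq1/8$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exceptional}, some $T_r$ differs from a conjugate $gT_rg^{-1}$. These two elements have disjoint supports, so their $\ell^2$-distance is at least $2$. Hence, $\|T_r-T_r^\natural\|_2\geq1$. We have $T_r=-2+\int_{-2}^2P_v\,\mathrm dv$, where $P_v$ is the spectral projection of $T_r$ for the interval $[v,2]$. Thus, some $P=P_v$ satisfies $\|P-P^\natural\|_2\geq1/4$, and Lemma~\ref{lem:average} provides $s$.

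Let $m$ be the order of $r$. The element $P$ is supported on $\langle r\rangle$, and its Fourier transform there is the indicator function of an interval of residues. Summing a geometric series shows that the coefficient of $r^j$ has modulus at most $1/(2\min\{j,m-j\})$ for $0<j<m$. Hence, $\|P\|_1\leq C\ell$.
\end{proof}

Fix such $P$ and $s$ for the rest of the section, and let $Q=1-P$ and $\xi=QT_sP$. Then $\|\xi\|\leq2$ and $\|\xi\|_1\leq C\ell^2$. We use Proposition~\ref{prop:tilt} with $\alpha=\alpha_0\ell^{-1/2}$, where $\alpha_0>0$ is a sufficiently small absolute constant. Since $\|E\|_1\leq\sqrt N\|E\|\leq1$, the inequality \eqref{eq:cost} becomes
\begin{equation}\label{eq:cost2}
\|zF(W)\|_p\leq C\ell\,M_p(G)\|z\|_p.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
All constants in this proof are absolute. Let $(\epsilon_g)_{g\in G}$ be independent uniform signs, and put
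\[B=N^{-1/2}\sum_g\epsilon_gT_g\qquad\text{and}\qquad Z=QB\xi.\]
Then $B$ is self-adjoint, $\|B\|_\infty\leq2N^{-1/2}$, and $\|Z\|_2\leq4$. Since $x=\xi\xi^*$ satisfies $x\leq4Q$ and $\tau(x)\geq1/8$, Lemma~\ref{lem:average} gives
\[\E\|Z\|_2^2=\E_g\,\tau(QT_gxT_g)\geq\tfrac14\,\E_g\,\tau(xT_gxT_g)\geq2^{-8}.\]
We have $\|N^{-1}\sum_gT_g^2\|\leq4$, so the tail bound for matrix Rademacher series \cite[Theorem~4.1]{Tropp} states that $\|B\|>v$ with probability at most $2Ne^{-v^2/8}$. This is below $2^{-13}$ for $v=C\sqrt\ell$. We can therefore fix the signs so that $\|B\|\leq v$ and $\|Z\|_2^2\geq2^{-9}$.

Let $W_\pm=\frac13Q(2\pm B/v)Q$, so $Q/3\leq W_\pm\leq Q$, and let $D=F(W_+)-F(W_-)$. By \eqref{eq:tilt}, $QDP$ is within $42\alpha^4$ of $\frac{2\alpha^3}{3v}Z$ in operator norm. Since $Z=QZP$ and $\alpha_0$ is small,
\[\langle D,Z\rangle\geq\frac{2\alpha^3}{3v}\,2^{-9}-168\alpha^4\geq c\,\ell^{-2}.\]
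However, $\|D\|_p\leq C\ell M_p(G)$ by \eqref{eq:cost2}, and
\[\|Z\|_q\leq\|Q\|_1\|B\|_q\|\xi\|_1\leq C\ell^3N^{1/2-1/p}.\]
H\"older's inequality now yields $M_p(G)\geq cN^{1/p-1/2}\ell^{-6}$.
\end{proof}

It remains to treat non-even $p>2$. For a finite abelian group $A$, an element $f\in\CC[A]$, and a character $\chi\in\widehat A$, write $\widehat f(\chi)=\sum_af_a\chi(a)$. We say $f$ \dfn{majorizes} $v$ if $|\widehat v|\leq\widehat f$ pointwise. Let $\HL_p(A)$ be the supremum of $\|v\|_p/\|f\|_p$ over all such pairs with $f\neq0$.

\begin{lemma}\label{lem:HL}
If $p>2$ is not an even integer, then $\HL_p(A)\geq c|A|^c$ for every finite abelian group $A$.
\end{lemma}

\begin{proof}
Mockenhaupt and Schlag \cite{MS} proved that there is $\gamma>0$ with the following property. For all large $m$, there are $\Lambda\subseteq\{0,\dots,m\}$ and coefficients $|a_j|\leq1$ such that
\[\Big\|\sum_{j\in\Lambda}a_je^{ijt}\Big\|_{L^p}\geq m^\gamma\Big\|\sum_{j\in\Lambda}e^{ijt}\Big\|_{L^p}.\]
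By Bernstein's inequality, sampling at $r\geq100m$ equally spaced points changes these normalized norms by a factor of at most $2$. Hence, $\HL_p(\mathbb Z/r\mathbb Z)\geq r^{\gamma/2}$ for all large $r$. Tensor products show that $\HL_p(A\times A')\geq\HL_p(A)\HL_p(A')$. After decomposing $A$ into cyclic factors, it therefore suffices to show that for each fixed $r\geq2$, there is $k$ with $\HL_p((\mathbb Z/r\mathbb Z)^k)>1$.

Regard $(\mathbb Z/r\mathbb Z)^k$ as a probability space. Let $X_i$ be the real part of a fixed nontrivial character of the $i$-th coordinate, scaled to have variance $1$. Let $j$ be the odd integer with $j-3<p<j-1$, and put
\[f=k^{-1/2}\sum_iX_i\qquad\text{and}\qquad h=j!\,k^{-j/2}\sum_{i_1<\dots<i_j}X_{i_1}\cdots X_{i_j}.\]
Both functions have nonnegative Fourier transforms. As $k\to\infty$, Newton's identities and the central limit theorem show that $(f,h)$ converges in law to $(X,\mathrm{He}_j(X))$. Here $X$ is a standard Gaussian and $\mathrm{He}_j$ is the monic Hermite polynomial. Since $\E h^2\leq j!$ and all moments of $f$ stay bounded,
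\[\E\big[|f|^{p-2}fh\big]\longrightarrow\E\big[|X|^{p-2}X\,\mathrm{He}_j(X)\big]=(p-2)(p-4)\cdots(p-j+1)\,\E|X|^p<0.\]
To see the equality, divide by $\E|X|^p$. The relation $\E|X|^{a+2}=(a+1)\E|X|^a$ turns its left side into a monic polynomial in $p$ of degree $(j-1)/2$, which vanishes at $2,4,\dots,j-1$ by orthogonality. Thus, for large $k$ and small $\epsilon>0$, we have $\|f+\epsilon h\|_p<\|f\|_p$, although $f+\epsilon h$ majorizes $f$.
\end{proof}

\begin{proposition}\label{prop:transfer}
If $A$ is a normal abelian subgroup of index $n$ in the non-exceptional group $G$, then
\[\HL_p(A)\leq Cn\,\ell^5M_p(G).\]
\end{proposition}

\begin{proof}
Let $D=F(Q)-F(Q/2)$. By \eqref{eq:tilt}, $QDP$ is within $42\alpha^4$ of $\alpha^3\xi/2$, so $\langle D,\xi\rangle\geq c\alpha^3$. Since $\|\xi\|_1\leq C\ell^2$, there is $h\in G$ with $|D_h|\geq c\ell^{-4}$.

If $\iota\in\R[G]$ is a central projection, then $F(\frac12(1+\iota)Q)-F(Q/2)=\iota D$. Suppose $z,z'\in\R[G]$ are central and self-adjoint with $-z\leq z'\leq z$. Then $z'$ is a convex combination of elements of the form $z\iota-z(1-\iota)$, so \eqref{eq:cost2} gives
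\begin{equation}\label{eq:central}
\|z'D\|_p\leq C\ell\,M_p(G)\|z\|_p.
\end{equation}

Now suppose $f\in\CC[A]$ majorizes $v$ and $\|f\|_p=1$. Let $\Sigma$ be the group of automorphisms of $A$ generated by inversion and by conjugation by $G$, so $|\Sigma|\leq2n$. Put $\mathcal S(v)=\sum_{\phi\in\Sigma}\phi(v)$. This element is central in $\CC[G]$, and its coefficients are invariant under inversion. In particular, $z=\mathcal S(f)$ is a central positive element of $\R[G]$ with $\|z\|_p\leq2n$. The real and imaginary parts of $\mathcal S(v)$ are central and self-adjoint. Their Fourier transforms are the real and imaginary parts of $\widehat{\mathcal S(v)}$, so they lie between $-z$ and $z$. By \eqref{eq:central},
\[\|\mathcal S(v)D\|_p\leq R,\qquad\text{where }R=Cn\ell\,M_p(G).\]

We remove $\mathcal S$ by averaging over translations. Define $v'$ by $\widehat{v'}(\chi)=\widehat v(\chi)/|\Sigma_\chi|$, where $\Sigma_\chi$ is the stabilizer of $\chi$. Orthogonality of characters gives $v=\E_{a\in A}\,a^{-1}\mathcal S(av')$. Since $f$ majorizes each $av'$, we obtain $\|vD\|_p\leq R$.

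We remove $D$ by averaging over modulations. For $\chi\in\widehat A$, let $v^\chi=\sum_a\chi(a)v_aa$. Then $f^\chi$ majorizes $v^\chi$ and has norm $1$, so $\|v^\chi D\|_p\leq R$. For every $a\in A$,
\[\E_\chi\,\overline{\chi(a)}\,(v^\chi D)_{ah}=v_aD_h.\]
Minkowski's inequality gives $|D_h|\,\|v\|_p\leq R$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:exceptional} handles exceptional groups, and Theorem~\ref{thm:C}(i) handles $p<2$. Suppose $p>2$ and $G$ is non-exceptional. Let $n$ be the index of the subgroup provided by \eqref{eq:gluck}. By \eqref{eq:degree}, Lemma~\ref{lem:HL}, and Proposition~\ref{prop:transfer}, there is $\gamma\in(0,1]$, depending only on $p$, such that
\[M_p(G)\geq c\,n^\gamma\qquad\text{and}\qquad M_p(G)\geq c\,N^\gamma n^{-2}\ell^{-5}.\]
Use the first bound if $n\geq N^{\gamma/4}$ and the second otherwise.
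\end{proof}

\section{Lack of Rate-Monotonicity on Nonsolvable Groups}\label{sec:nonsolvable}

When $M_p(G)=1$, we can compose arbitrarily many small tilts without loss. This leads to an obstruction that is independent of $p$.

We need a standard limit. If $H$ is self-adjoint, $Z\geq0$, and $\Pi$ is the projection onto the kernel of $Z$, then
\begin{equation}\label{eq:limit}
\lim_{\Lambda\to\infty}e^{-H-\Lambda Z}=\Pi e^{-\Pi H\Pi}.
\end{equation}
Indeed, for $a>\|H\|$, block inversion shows that $(a+H+\Lambda Z)^{-1}\to\Pi(a+\Pi H\Pi)^{-1}$. Now apply the function $r\mapsto e^{a-1/r}$, extended continuously to $r=0$.

\begin{proposition}\label{prop:obstruction}
Let $K\leq K'\leq G$ with $[K':K]=2$. Suppose some irreducible representation of $G$ is nonzero on each of the projections
\[y=\pi_K-\pi_{K'},\qquad\pi_{K'},\qquad1-\pi_K.\]
Then $(G,p)$ is not rate-monotonic for any $p\in[1,\infty)\setminus\{2\}$.
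\end{proposition}

\begin{proof}
By hypothesis, a single simple summand of $\R[G]$ contains minimal projections $e_{11}\leq y$, $e_{22}\leq\pi_{K'}$, and $e_{33}\leq1-\pi_K$. They are mutually orthogonal, so they extend to matrix units of a $*$-subalgebra that we identify with $\mathrm{Mat}_3(\R)$. Let $I=e_{11}+e_{22}+e_{33}$ and $y'=y-e_{11}$. These projections annihilate each other and $\pi$. For $t\in\R$, define column vectors $v_t=(\cos t,\sin t,0)^{\top}$ and $w_t=(-\sin t,\cos t,0)^{\top}$, and let
\[Y_t=y'+v_tv_t^*.\]
This is a nonconstant continuous path of projections with $Y_0=y$.

Suppose $M_p(G)=1$. We claim that $\|Y_t\|_p$ is constant. Fix $t\neq t'$, $R>0$, and $0<\epsilon<1$. Put
\[u=\epsilon w_{t'}+\sqrt{1-\epsilon^2}\,(0,0,1)^\top,\qquad\Pi=y'+I-uu^*,\qquad H=Rw_tw_t^*.\]
Since $(1-\pi_K)(y'+I)=e_{33}$, the projection onto the kernel of $(1-\Pi)+(1-\pi_K)$ is $Y_{t'}$. Apply Lemma~\ref{lem:realize} to $H+\Lambda(1-\Pi)$ with $z=1$ and $\Delta_{\bmu}=\Lambda(1-\pi_K)$. Letting $\Lambda\to\infty$ and using \eqref{eq:limit} gives
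\[\big\|y'+e^{-R\sin^2(t-t')}v_{t'}v_{t'}^*\big\|_p\leq\big\|\Pi e^{-\Pi H\Pi}\big\|_p.\]
As $\epsilon\to0$, the right side tends to $\|Y_t+e^{-R}w_tw_t^*\|_p$. Every projection has $\ell^p$-norm at most $\sqrt N$, so
\[\|Y_{t'}\|_p-\|Y_t\|_p\leq\sqrt N\left(R(t-t')^2+e^{-R}\right).\]
With $R=|t-t'|^{-1/2}$, this bound is $o(|t-t'|)$. The roles of $t$ and $t'$ are symmetric, so $\|Y_t\|_p$ has derivative $0$ everywhere. This proves the claim.

Let $k=|K'|$. Each $Y_t$ is a projection of trace $1/k$, so the numbers $a_g=k|(Y_t)_g|$ lie in $[0,1]$ and satisfy $\sum_ga_g^2=k$. The coefficients of $y$ are $\pm1/k$ on $K'$ and $0$ elsewhere, so the claim gives $\sum_ga_g^p=k$ as well. Since $p\neq2$, every $a_g$ is $0$ or $1$. The path $Y_t$ therefore takes only finitely many values, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Theorem~\ref{thm:LW}, it suffices to verify the hypothesis of Proposition~\ref{prop:obstruction}. Let $G_1/G_0$ be a nonabelian composition factor of $G$. By the theorems of Feit--Thompson, Burnside, and Brauer--Suzuki, its Sylow $2$-subgroups are not trivial, cyclic, or generalized quaternion. It therefore contains a Klein four-group $K'/G_0$.

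Let $V$ be a nontrivial irreducible constituent of the permutation representation of $G_1$ on $G_1/K'$. Then $V$ has a nonzero $K'$-fixed vector. The simple group $G_1/G_0$ acts faithfully on $V$, so the restriction of $V$ to $K'$ also contains two distinct nontrivial characters $\psi_1$ and $\psi_2$ of $K'/G_0$. Let $K=\ker\psi_1$. The projections $\pi_K-\pi_{K'}$, $\pi_{K'}$, and $1-\pi_K$ act as the identity on the isotypic subspaces of $\psi_1$, the trivial character, and $\psi_2$, respectively. Hence, any irreducible representation of $G$ whose restriction to $G_1$ contains $V$ is nonzero on all three.
\end{proof}

\end{document}
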